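\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma(\omega)}
\newcommand{\Eqc}{E_{\mathrm{qc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
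\newcommand{\av}[1]{\big[#1\big]_\eta}

\begin{document}

\title[Optimal Error Bounds in the Quasi-Classical Limit]{Optimal Error Bounds for the Ground State Energy in the Quasi-Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many non-relativistic particles in an arbitrary potential, linearly coupled to a Bose field with commutator $\eps$. As $\eps\to0$, the ground state energy is known to converge to that of the effective problem with a classical field. We determine the rate. The error is always $o(\sqrt{\eps\log(1/\eps)})$, and it is $O(\eps\log(1/\eps))$ if the coupled modes have bounded frequencies. Both bounds are optimal, including the logarithms. For a relativistic dispersion relation and a square integrable form factor, the optimal exponent is $5/6$. The error is exactly of order $\eps$ in the trapped Nelson model, and for long-range couplings with bounded frequencies. Nothing is assumed about the minimizers of the effective problem.
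\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A strongly excited Bose field acts on quantum particles much like an external potential. Correggi and Falconi \cite{CF} studied this for models of Nelson type. They traced out the field in a product state, identified the resulting Schr\"odinger operators as the field becomes classical, and related these operators to the ground state energy of the full system. We ask how much energy is missed by this approximation.

The system consists of $N$ particles in dimension $d\in\{1,2,3\}$, with positions $X=(x_1,\dots,x_N)\in\R^n$, $n=dN$. Its Hamiltonian is
\begin{equation}\label{eq:H}
\boxed{H_\eps=\HH_0+\dG+\sum_{j=1}^N\int_{\R^d}\big(\lambda(k)e^{-ik\cdot x_j}a^\dagger(k)+\mathrm{h.c.}\big)\dd k,}
\end{equation}
where $\HH_0=-\Delta+U(X)$, $\dG=\int\omega(k)a^\dagger(k)a(k)\dd k$ and $[a(k),a^\dagger(k')]=\eps\delta(k-k')$. The Nelson model with cut-off has $\lambda,\omega^{-1/2}\lambda\in L^2$. The polaron has $\omega=1$ and $\lambda=|k|^{(1-d)/2}$. Let $E_\eps$ be the bottom of the spectrum of $H_\eps$, let $\Eqc$ be the lowest energy with a classical field (see \eqref{eq:Eqc}), and put
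\[
\delta_\eps:=\Eqc-E_\eps\geq0 .
\]

Theorem 2.4 of \cite{CF} states that $\delta_\eps\to0$ for the polaron, and for $\lambda\in L^2$, $\omega\geq c>0$. Correggi, Falconi and Olivieri \cite{CFO} noted that the original argument is incomplete and gave a proof which also covers massless fields; see also \cite{FOR}. These proofs use compactness and give no rate.

The rates known to us concern the three-dimensional polaron, where $\eps^{-1/2}$ is the coupling constant and convergence goes back to Donsker and Varadhan \cite{DV}. Lieb and Thomas \cite{LT} proved $\delta_\eps=O(\eps^{1/10})$ for one particle, and external fields were included in \cite{GW}. For several particles the bound $O(\eps^{2/23})$ was obtained in \cite{AL,We,AH}. For one particle, the exact term of order $\eps$ is known in suitable bounded domains \cite{FrS}, on a large torus \cite{FeS} and in $\R^3$ \cite{BS}. These last results use uniqueness and non-degeneracy of the classical minimizer up to symmetries. For general $U$ and $\lambda$, minimizers may be degenerate or may not exist.

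We prove the following for arbitrary $N$ and $U$.
\begin{enumerate}
\item One always has $\delta_\eps=o(\sqrt{\eps\log(1/\eps)})$. No better rate holds in the class of \cite[Theorem 2.4]{CF}.
\item If $\omega\leq\Lambda$ wherever $\lambda\neq0$, then $\delta_\eps\leq2dN\Lambda\,\eps\log(1/\eps)+O(\eps)$. The logarithm is needed in every dimension.
\item For the Nelson model with $\omega=\sqrt{1+k^2}$, the optimal exponent is $5/6$.
\item In the trapped Nelson model, and for long-range couplings with bounded frequencies, $\delta_\eps$ is exactly of order $\eps$.
\end{enumerate}

The method of \cite{LT} pays an error $\eps$ for each field mode that is kept. Our main argument does not count modes. We run the diffusion associated with the ground state for a time of order $1/\eps$, and use the law of the particles, conditioned on the starting point, as a trial state for the classical problem. The price is $\eps$ times the entropy of this law. That entropy is at most logarithmic, because the particles move at most diffusively. The remaining error is at most $\frac12\eps\partial_\eps\delta_\eps$, which leads to a differential inequality.

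The estimate of Fisher information by entropy production that we use is classical, see \cite{Fo}. Decomposing a measure at an entropic cost is a known tool for mean-field approximations, see, e.g., \cite{El}. We also use the commutator bound of \cite{LY}, the dressed trial states of \cite{LLP} and, for traps, a $c$-number substitution as in \cite{LT,LSY}.

\section{Main Results}

The Hilbert space is $L^2(\R^n)\otimes\Gamma(\hh)$, where $\Gamma(\hh)$ is the bosonic Fock space over $\hh=L^2(\R^d)$. No statistics is imposed on the particles. With $\la k\ra=\sqrt{1+k^2}$, we assume throughout that
\begin{gather}
U\in L^2_{\mathrm{loc}}(\R^n;\R),\qquad U_-\text{ is infinitesimally form-bounded by }-\Delta,\tag{A1}\label{A1}\\
0<\omega<\infty\ \text{ a.e.},\qquad\int_{\R^d}\Big(1+\frac1\omega\Big)\frac{|\lambda|^2}{\la k\ra^2}\dd k<\infty.\tag{A2}\label{A2}
\end{gather}
This covers all models of \cite[Theorem 2.4]{CF} and the massless Nelson model. The operator $H_\eps$ is defined by its quadratic form (Lemma \ref{lem:apriori}). We set
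\[
v=\frac{\lambda}{\sqrt\omega},\qquad F_k(X)=\sum_{j=1}^Ne^{-ik\cdot x_j},\qquad v_X(k)=v(k)F_k(X),\qquad m[\psi]=\int v_X|\psi(X)|^2\dd X .
\]
For $w\in\hh$, the effective Hamiltonian is $\HH_w=\HH_0+V_w$, where $\la\psi,V_w\psi\ra=2\Re\la w,m[\psi]\ra$. The quasi-classical energy is
\begin{equation}\label{eq:Eqc}
\Eqc=\inf_{w\in\hh}\big(\inf\sigma(\HH_w)+\|w\|^2\big)=\inf_{\|\psi\|=1}\EE[\psi],\qquad\EE[\psi]=\la\psi,\HH_0\psi\ra-\|m[\psi]\|^2 .
\end{equation}

The partial trace of $H_\eps$ in a field state is $\HH_w+\la\dG\ra$, with $w(k)=\omega(k)^{1/2}\la a(k)\ra$. One has $\la\dG\ra\geq\|w\|^2$, with equality for coherent states. Thus $\Eqc$ is the lowest energy of product states, and $\delta_\eps\geq0$. The number $\Eqc$ is also the infimum over measures $\mu$ in \cite[Theorem 2.4]{CF}: the effective potential depends only on the barycentre of $\mu$, and for a given barycentre a Dirac mass has the least field energy.

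Constants $c,C>0$ may depend on $N,d,U,\omega,\lambda$, but not on $\eps$, on the parameter $\Lambda$ below, or on any approximation.

\subsection{General couplings}

Let $r=2$ if $v\in L^2$ and $r=1$ otherwise. The contribution of high frequencies is measured by
\[
\tau(\Lambda)=\int_{\{\omega>\Lambda\}}\frac{|v(k)|^2}{\la k\ra^{2r}}\dd k .
\]

\begin{thm}[Ground state energy]\label{thm:main}
There is $C$ such that, for all $\eps\in(0,1]$ and $\Lambda>0$,
\begin{equation}\label{eq:main}
\boxed{0\leq\delta_\eps\leq2dN\Lambda\eps\log\Big(1+\frac1{\Lambda\eps}\Big)+C\big((1+\Lambda)\eps+\tau(\Lambda)\big).}
\end{equation}
\end{thm}

\begin{corollary}[Rates]\label{cor:rates}
As $\eps\to0$, the following hold.
\begin{enumerate}
\item[(i)] In all cases, $\delta_\eps=o\big(\sqrt{\eps\log(1/\eps)}\big)$.
\item[(ii)] If $\lambda,v\in L^2$ and $\omega\leq C\la k\ra$, then $\delta_\eps=O\big((\eps\log(1/\eps))^{5/6}\big)$.
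\item[(iii)] If $\omega\leq\Lambda$ wherever $\lambda\neq0$, then $\delta_\eps\leq2dN\Lambda\,\eps\log(1/\eps)+O(\eps)$.
\end{enumerate}
\end{corollary}

The leading coefficient in (iii) depends neither on the potential nor on the coupling strength.

\subsection{Optimality}

One might expect the rate in (iii) to hold for all Nelson models with a cut-off. This is false, even for the relativistic dispersion relation.

\begin{thm}[Lower bounds]\label{thm:opt}
If $\lambda\neq0$, then $\delta_\eps\geq c\eps$ for all $\eps\in(0,1]$. Moreover, each of the following occurs in a model with $N=1$, $\lambda\in L^2$, $\omega\geq1$, and $U$ continuous and bounded below.
\begin{enumerate}
\item[(i)] For $d=3$ and any given positive function $\phi$ with $\phi(\eps)\to0$,
\[
\limsup_{\eps\to0}\frac{\delta_\eps}{\phi(\eps)\sqrt{\eps\log(1/\eps)}}=\infty .
\]
\item[(ii)] For any $d$ and any given $a>5/6$: $\omega=\la k\ra$ and $\delta_\eps\geq c\eps^a$ for small $\eps$.
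\item[(iii)] For any $d$: $U=0$, $\omega=1$ and $\delta_\eps\geq c\eps\log(1/\eps)$. One can take $|\lambda|^2=\theta|k|^{2-d}\one_{|k|\leq1}$ with $\theta>0$ small.
\end{enumerate}
\end{thm}

\subsection{Long-range couplings and the polaron}

\begin{thm}[Long-range couplings]\label{thm:long}
Suppose that $|v(k)|^2\geq c|k|^{\gamma-d}$ near $k=0$, for some $0<\gamma<2$. Then, for all $\eps\in(0,1]$ and $\Lambda>0$,
\[
\boxed{\delta_\eps\leq C\big((1+\Lambda)\eps+\tau(\Lambda)\big).}
\]
In particular $c\eps\leq\delta_\eps\leq C\eps$ if $\omega$ is bounded on $\{\lambda\neq0\}$.
\end{thm}

The polaron, and the three-dimensional massless Nelson model with a sharp cut-off, have $\gamma=1$. By Theorem \ref{thm:opt}(iii), the statement fails for $\gamma=2$.

\subsection{Trapped particles}

\begin{thm}[Traps]\label{thm:trap}
If $\lambda,v\in L^2$ and $\HH_0$ has compact resolvent, then $\delta_\eps\leq C\eps$ for $\eps\in(0,1]$.
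\end{thm}

The same compactness condition decides whether the effective Hamiltonians converge in norm resolvent sense.

\begin{proposition}[Effective Hamiltonian]\label{pro:res}
Let $\lambda\neq0$. Then $\HH_0$ has compact resolvent if and only if $\HH_{w_l}\to\HH_w$ in norm resolvent sense whenever $w_l\rightharpoonup w$ in $\hh$.
\end{proposition}

Convergence for one particle in a confining potential is proved in \cite{BCFF}; the point here is the converse. Our counterexamples come from coherent states with bounded number and energy, and with limit measure $\delta_0$. Hence the norm resolvent statements in Theorems 2.2 and 2.3 of the arXiv version of \cite{CF} require a trap.

\begin{remark}[Limitations]
The proofs use positivity of $e^{-t\HH_0}$, so they do not cover fermions or magnetic fields. We do not know the best constant in Corollary \ref{cor:rates}(iii), or whether the logarithm in (ii) is needed.
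\end{remark}

\section{Proofs}

\subsection{Preliminaries}

We write $A(f)=a^\dagger(f)+a(f)$, with $a(f)$ antilinear in $f$, and $\lambda_X=\omega^{1/2}v_X$. The interaction in \eqref{eq:H} is then $A(\lambda_X)$. We put $\KK=1-\Delta+U_+$. The symbols $\nabla$ and $\Delta$ always refer to particle variables. We use the standard relations
\begin{equation}\label{eq:fock}
\|a(\omega^{1/2}f)\Phi\|\leq\|f\|\,\|\dG^{1/2}\Phi\|,\qquad\|a^\dagger(f)\Phi\|^2=\|a(f)\Phi\|^2+\eps\|f\|^2\|\Phi\|^2,
\end{equation}
and the following consequence of an integration by parts:
\begin{equation}\label{eq:ibp}
|k|\,|\la\Phi,e^{ik\cdot x_j}\Psi\ra|\leq\|\nabla\Phi\|\|\Psi\|+\|\Phi\|\|\nabla\Psi\| .
\end{equation}
Let $S_K=\{|k|+\omega+\omega^{-1}\leq K\}$, and let $\hh_0$ consist of the functions in $\hh$ supported in some $S_K$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:apriori}
For every $\theta>0$ there is $C_\theta$ such that, for $\eps\leq1$ and $\|\psi\|=1$,
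\[
\pm A(\lambda_X)\leq\theta(-\Delta+\dG)+C_\theta,\qquad\|m[\psi]\|^2\leq\theta\|\nabla\psi\|^2+C_\theta .
\]
\end{lemma}

By the KLMN theorem, $H_\eps$ is self-adjoint and bounded below. Products of functions in $C_0^\infty(\R^n)$ with finite-particle vectors over $\hh_0$ span a form core. Moreover $\Eqc$ is finite, and $\la\psi,\KK\psi\ra\leq C$ for normalized $\psi$ with $\EE[\psi]\leq\Eqc+1$.

For $z\in\hh_0$, let $\WW(z)$ be the Weyl operator which shifts $a(k)$ by $z(k)$, and let $\Xi(z)$ be the coherent state obtained by applying it to the vacuum $\Xi(0)$. With $w=\omega^{1/2}z$,
\begin{equation}\label{eq:weyl}
\WW(z)^*H_\eps\WW(z)=\HH_w+\|w\|^2+\dG+A\big(\omega^{1/2}(v_X+w)\big).
\end{equation}

\subsection{Reduction to finitely many real modes}

Fix $\Lambda>0$. Choose increasing finite-dimensional subspaces $\hh_l\subset\hh_0$, $l\geq1$, which are invariant under multiplication by $\one_{\omega\leq\Lambda}$ and whose union is a core for $\omega^{1/2}$. Replace $U$ by
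\[
U_l=\max(U,-l)+|X|^2/l\geq U,
\]
and restrict the form of $H_\eps$ to $L^2\otimes\Gamma(\hh_l)$. By the description of the form core, the ground state energy $E_{\eps,l}$ of this restriction tends to $E_\eps$ as $l\to\infty$.

Take an orthonormal basis $(e_i)$ of $\hh_l$ with $\la e_i,\omega e_j\ra=\omega_i\delta_{ij}$, such that each $e_i$ is supported in $\{\omega\leq\Lambda\}$ or in $\{\omega>\Lambda\}$. We call these modes \emph{slow} and \emph{fast}, respectively. The vectors $f_i=\omega_i^{-1/2}\omega^{1/2}e_i$ are orthonormal too. With $\gamma_i(X)=\la f_i,v_X\ra$ and $b_i=\eps^{-1/2}a(e_i)$, the restricted operator is
\begin{equation}\label{eq:complex}
-\Delta+U_l+\sum_i\big(\eps\omega_ib_i^\dagger b_i+\sqrt{\eps\omega_i}\,(\gamma_ib_i^\dagger+\bar\gamma_ib_i)\big).
\end{equation}
The functions $\gamma_i$ are bounded. Now replace each mode by two modes of the same frequency, with couplings $\Re\gamma_i$ and $\Im\gamma_i$. After relabelling, this gives real functions $g_i$ and operators
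\begin{equation}\label{eq:real}
H(s)=-\Delta+U_l+\sum_i\big(\Omega_ib_i^\dagger b_i+\sqrt{\Omega_i}\,g_i(b_i^\dagger+b_i)\big),\qquad\Omega_i=s\omega_i,\quad0<s\leq1 .
\end{equation}
Let $E(s)=\inf\sigma(H(s))$.

\begin{lemma}\label{lem:dia}
One has $E_{\eps,l}\geq E(\eps)$.
\end{lemma}

\begin{proof}
Let $H'$ be the operator \eqref{eq:complex}, and let $\Phi=\psi\otimes\Xi(z)$ with $z\in\hh_l$. The Feynman--Kac formula, with the oscillators integrated out as in \cite{Fe}, gives
\[
\la\Phi,e^{-tH'}\Phi\ra=\int\mathrm dX\;\mathbf E_X\Big[\bar\psi(B_0)\psi(B_t)\exp\Big(-\int_0^tU_l(B_{t'})\dd t'+I+R\Big)\Big].
\]
Here $B$ is the Brownian motion generated by $\Delta$, and
\[
I=\sum_i\eps\omega_i\iint_{0<t'<t''<t}e^{-\eps\omega_i(t''-t')}\bar\gamma_i(B_{t'})\gamma_i(B_{t''})\dd t'\dd t'' .
\]
The term $R$ consists of a bounded function of $t$ and of integrals of $\gamma_i(B_{t'})$ and $\bar\gamma_i(B_{t'})$ against multiples of $e^{-\eps\omega_it'}$ and $e^{-\eps\omega_i(t-t')}$. It vanishes for $z=0$, and is bounded uniformly in $t$ and in the path. Since $\Re I$ is the corresponding exponent for $H(\eps)$,
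\[
\la\Phi,e^{-tH'}\Phi\ra\leq C_{z,\eps,l}\big\la|\psi|\otimes\Xi(0),e^{-tH(\eps)}|\psi|\otimes\Xi(0)\big\ra\leq C_{z,\eps,l}\|\psi\|^2e^{-tE(\eps)} .
\]
So the spectral measure of $\Phi$ is supported in $[E(\eps),\infty)$. These vectors form a total set.
\end{proof}

For Theorems \ref{thm:main} and \ref{thm:long} it therefore suffices to bound
\[
D(s):=\Eqc-E(s)
\]
from above at $s=\eps$, uniformly in $l$.

\subsection{Ground state identities}

In the representation $b_i=(q_i+\partial_{q_i})/\sqrt2$, and up to a rescaling of the $q_i$, $H(s)$ is a Schr\"odinger operator in the variable $\xi=(X,q)$. Its potential is in $L^2_{\mathrm{loc}}$, is bounded below and tends to infinity. Hence $C_0^\infty$ is an operator core, the resolvent is compact, and $E(s)$ is a simple eigenvalue with a normalized eigenfunction $\Psi>0$ \cite[Theorems X.28, XIII.47, XIII.67]{RS}. By analytic perturbation theory, $E(s)$ is smooth in $s$. Put $L=H(s)-E(s)$.

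Up to a rotation of each pair of modes, $H(s)$ is the analogue of \eqref{eq:complex}, with $\eps=s$, for the model on $\Gamma(\hh\oplus\hh)$ with coupling $2^{-1/2}(\lambda_X\oplus\bar\lambda_X)$. Lemma \ref{lem:apriori} holds for that model with the same proof. Together with \eqref{A1} and a fixed trial state, it gives, uniformly in $l$ and $s$,
\begin{equation}\label{eq:uniform}
|E(s)|\leq C,\qquad-\Delta+\mathcal M\leq C(L+1),\qquad\text{where }\ \mathcal M:=1+|U_l|+\sum_i\Omega_ib_i^\dagger b_i .
\end{equation}
In particular $T:=\|\nabla\Psi\|^2\leq C$. Let $\nu_i(\mathrm dy)$ be the spectral measure of $L$ in the vector $g_i\Psi$.

\begin{lemma}\label{lem:spectral}
One has
\begin{gather}
\la\Psi,(-\Delta+U_l)\Psi\ra=E(s)+\sum_i\int\Big(1-\frac{y^2}{(y+\Omega_i)^2}\Big)\dd\nu_i,\label{eq:id1}\\
sD'(s)=\sum_i\int\frac{\Omega_iy}{(y+\Omega_i)^2}\dd\nu_i,\label{eq:id2}\\
\sum_i(1+\omega_i)\int\frac{\mathrm d\nu_i}{1+y}\leq C,\qquad\sum_{i\ \mathrm{fast}}\int\frac{\mathrm d\nu_i}{(1+y)^r}\leq C\tau(\Lambda).\label{eq:moments}
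\end{gather}
\end{lemma}

\begin{proof}
Testing the equation $L\Psi=0$ against $b_i^\dagger\Phi$, with $\Phi\in C_0^\infty$, gives the pull-through formula
\[
b_i\Psi=-\sqrt{\Omega_i}\,(L+\Omega_i)^{-1}g_i\Psi .
\]
The field energy and the interaction energy of mode $i$ are therefore
\[
\int\frac{\Omega_i^2}{(y+\Omega_i)^2}\dd\nu_i\qquad\text{and}\qquad-2\int\frac{\Omega_i}{y+\Omega_i}\dd\nu_i .
\]
This proves \eqref{eq:id1}. By the Hellmann--Feynman formula, $sE'(s)$ is the field energy plus half the interaction energy. This is \eqref{eq:id2}.

Let $u=e^{ik\cdot x_j}$. By \eqref{eq:ibp} and \eqref{eq:uniform}, $\|(L+1)^{-1/2}u\Psi\|\leq C\la k\ra^{-1}$. If $v\in L^2$, we claim that also $\|(L+1)^{-1}u\Psi\|\leq C\la k\ra^{-2}$. In that case $\sum_ig_i^2\leq N^2\|v\|^2$, so $\mathcal B:=L+\Delta$ satisfies $\pm\mathcal B\leq C\mathcal M$. Both $\mathcal B$ and $\mathcal M$ commute with $u$. For $\Phi$ in the domain of $L$, an integration by parts gives
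\[
\la L\Phi,u\Psi\ra+\la\bar u\Phi,L\Psi\ra=2\la\nabla\Phi,u\nabla\Psi\ra+2\la\bar u\Phi,\mathcal B\Psi\ra+k^2\la\Phi,u\Psi\ra .
\]
Hence $k^2|\la\Phi,u\Psi\ra|\leq C\|(L+1)\Phi\|$ by \eqref{eq:uniform}, which proves the claim.

For any bounded operator $R$, the parallelogram law and Bessel's inequality for the $f_i$ give
\[
\sum_i\|Rg_i\Psi\|^2\leq\frac12\int|v(k)|^2\big(\|RF_k\Psi\|^2+\|RF_{-k}\Psi\|^2\big)\dd k .
\]
For the sum over fast modes, the integral can be restricted to $\{\omega>\Lambda\}$. Using the $e_i$ instead, we get the same inequality with weights $\omega_i$ on the left and $|\lambda|^2$ in place of $|v|^2$. The choices $R=(L+1)^{-1/2}$ and $R=(L+1)^{-r/2}$ yield \eqref{eq:moments}.
\end{proof}

\subsection{The entropy estimate}

Let $\Ex$ denote integration against $\Psi(\xi)^2\mathrm d\xi$, and put $P_t\varphi=\Psi^{-1}e^{-tL}(\varphi\Psi)$. By the Feynman--Kac formula, $P_t$ has a transition probability density. It is symmetric in $L^2(\Psi^2)$, so $\Ex P_t\varphi=\Ex\varphi$. Let $\rho_t=\rho_t(\xi;\cdot)$ be the particle marginal of the transition density from $\xi$. Thus $P_t\varphi=\int\varphi\rho_t$ for functions $\varphi$ of $X$ alone.

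For a probability density $\rho$ on $\R^n$, let $\Var\rho$ be the trace of its covariance and let $h(\rho)=-\int\rho\log\rho$. We use the Gaussian entropy bound and Stam's inequality \cite{St}:
\begin{equation}\label{eq:stam}
h(\rho)\leq\frac n2\log\frac{2\pi e\Var\rho}n,\qquad4\|\nabla\sqrt\rho\|^2\geq2\pi en\,e^{-2h(\rho)/n}.
\end{equation}
Set $S(t)=\Ex h(\rho_t)$. For $\eta>0$, define the time average
\[
\av{\varphi}=\int_{1/2}^\infty2\eta e^{-2\eta(t-1/2)}\varphi(t)\dd t .
\]

\begin{proposition}[Cost of conditioning]\label{pro:entropy}
One has
\begin{gather}
\Ex\Var\rho_t\leq2nt,\qquad S(t)\leq\frac n2\log(4\pi et),\label{eq:diffusive}\\
\av{\Ex\|\nabla\sqrt{\rho_t}\|^2}\leq T+\eta\av S+\frac{n\eta}2\log\Big(1+\frac{2T}n\Big).\label{eq:fisher}
\end{gather}
\end{proposition}

\begin{proof}
For a bounded real Lipschitz function $\varphi(X)$,
\[
\Ex\big(P_t\varphi^2-(P_t\varphi)^2\big)=\la\varphi\Psi,(1-e^{-2tL})\varphi\Psi\ra\leq2t\la\varphi\Psi,L\varphi\Psi\ra=2t\,\Ex|\nabla\varphi|^2 .
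\]
Since $U_l$ is confining, $\Ex|X|^2<\infty$, and we may approximate the coordinates by such functions. This gives the variance bound. The bound on $S$ follows from \eqref{eq:stam} and Jensen's inequality.

Let $\beta=2\nabla\Psi/\Psi$, so that $\Ex|\beta|^2=4T$. For $\varphi\in C^2_{\mathrm b}(\R^n)$ one has $L(\varphi\Psi)=-(\Delta\varphi+\beta\cdot\nabla\varphi)\Psi$. Therefore
\begin{equation}\label{eq:gen}
P_t\varphi=\varphi+\int_0^tP_{t'}(\Delta\varphi+\beta\cdot\nabla\varphi)\dd t'\qquad\text{in }L^2(\Psi^2).
\end{equation}
Let $\kappa_a$, $0<a\leq1$, be the probability density on $\R^n$ proportional to $e^{-\la Y/a\ra}$. Its first and second derivatives are bounded by $C_a\kappa_a$. Put
\[
\sigma_t=\rho_t*\kappa_a,\qquad J_t(Y)=P_t\big(\beta\,\kappa_a(Y-\cdot)\big).
\]
By \eqref{eq:gen}, for a.e.\ $(\xi,Y)$ the function $\sigma_t$ has a version which is absolutely continuous in $t$, with $\partial_t\sigma=\Delta\sigma-\operatorname{div}J$. We have $|\nabla\log\sigma|\leq C_a$ and
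\[
|\nabla\sigma|+|\Delta\sigma|+|J|+|\operatorname{div}J|\leq C_aP_t\big((1+|\beta|)\kappa_a(Y-\cdot)\big),\qquad|\log\sigma|\leq C_a(1+|Y|+P_t|X|),
\]
the last bound by Jensen's inequality. As $\beta$ and $X$ lie in $L^2(\Psi^2)$, the product of the two right sides has a bounded integral in $(\xi,Y)$, uniformly in $t$. So $S_a(t):=\Ex h(\sigma_t)$ is absolutely continuous, and we may integrate by parts:
\[
S_a'=\Ex\int\frac{(\nabla\sigma-J)\cdot\nabla\sigma}\sigma\geq\frac12\Ex\int\frac{|\nabla\sigma|^2}\sigma-\frac12\Ex\int\frac{|J|^2}\sigma .
\]
By the Cauchy--Schwarz inequality, $\int|J|^2/\sigma\leq P_t|\beta|^2$. Thus
\begin{equation}\label{eq:production}
\Ex\|\nabla\sqrt{\sigma_t}\|^2\leq T+\tfrac12S_a'(t).
\end{equation}

By \eqref{eq:production}, \eqref{eq:stam} and Jensen's inequality, $u=e^{2S_a/n}$ satisfies $u'\geq2\pi e-4Tu/n$. Using $1-e^{-x}\geq x/(1+x)$, we get $u(1/2)\geq\pi e/(1+2T/n)$. In particular $-S_a(1/2)\leq\frac n2\log(1+2T/n)$. Since $S_a$ grows at most logarithmically, an integration by parts in $t$ gives
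\[
\av{\Ex\|\nabla\sqrt{\sigma_t}\|^2}\leq T+\eta\av{S_a}-\eta S_a(1/2).
\]

Finally let $a\to0$. Then $\sigma_t\to\rho_t$ in $L^1$, and the second moments converge. The Dirichlet integral of $\sqrt{\sigma_t}$ is lower semicontinuous. So is the relative entropy with respect to a Gaussian, which gives $\limsup h(\sigma_t)\leq h(\rho_t)$. Fatou's lemma applies on both sides, since $h(\sigma_t)\leq C+\frac n2\log(1+\Var\rho_t)$. This proves \eqref{eq:fisher}.
\end{proof}

\subsection{Ground state energy: general couplings}

We use $\sqrt{\rho_t}$ as a trial state in \eqref{eq:Eqc}, and put
\[
G(t)=\Ex\,\EE[\sqrt{\rho_t}]-\Eqc\geq0 .
\]

\begin{proposition}[Differential inequality]\label{pro:ode}
For $0<s\leq1$ and $\eta=2\Lambda s$,
\begin{equation}\label{eq:ode}
D(s)-\frac s2D'(s)+\av G\leq\eta\av S+C\big((1+\Lambda)s+\tau(\Lambda)\big).
\end{equation}
\end{proposition}

\begin{proof}
By $U\leq U_l$ and Bessel's inequality,
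\[
\EE[\sqrt{\rho_t}]\leq\|\nabla\sqrt{\rho_t}\|^2+P_tU_l-\sum_i(P_tg_i)^2 .
\]
Here $\Ex P_tU_l=\la\Psi,U_l\Psi\ra$ and $\Ex(P_tg_i)^2=\int e^{-2ty}\dd\nu_i$. Averaging over $t$ and using \eqref{eq:fisher} and \eqref{eq:id1}, we obtain
\[
D(s)+\av G\leq\eta\av S+C\eta+\sum_i\int Q_i\dd\nu_i,\qquad Q_i(y)=1-\frac{y^2}{(y+\Omega_i)^2}-\frac{\eta e^{-y}}{y+\eta}.
\]
For a slow mode we have $2\Omega_i\leq\eta$, and hence
\[
Q_i(y)=\frac{y\big(\Omega_i^2-(\eta-2\Omega_i)y\big)}{(y+\eta)(y+\Omega_i)^2}+\frac{\eta(1-e^{-y})}{y+\eta}\leq\frac12\,\frac{\Omega_iy}{(y+\Omega_i)^2}+\frac{2\eta}{1+y}.
\]
For a fast mode, distinguishing $y\leq1$ from $y>1$,
\[
Q_i(y)\leq\frac{2\Omega_i}{y+\Omega_i}\leq\frac8{(1+y)^r}+\frac{4s\omega_i}{1+y}.
\]
Now apply \eqref{eq:id2} and \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:diffusive} and Jensen's inequality,
\begin{equation}\label{eq:logS}
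\av S\leq\frac n2\log\big(2\pi e(1+1/\eta)\big).
\end{equation}
So, for $\eps\leq s\leq1$, the right side of \eqref{eq:ode} is at most
\[
n\Lambda s\log\big(1+1/(\Lambda\eps)\big)+C\big((1+\Lambda)s+\tau(\Lambda)\big).
\]
We drop $\av G\geq0$ and insert this bound into the identity
\begin{equation}\label{eq:integrate}
D(\eps)=\eps^2D(1)+2\eps^2\int_\eps^1\Big(D(s)-\frac s2D'(s)\Big)\frac{\mathrm ds}{s^3}.
\end{equation}
Since $D(1)\leq C$, this bounds $D(\eps)$ by the right side of \eqref{eq:main}. Lemma \ref{lem:dia} and the limit $l\to\infty$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Let $\ell=\eps\log(1/\eps)$. By \eqref{A2}, $\Lambda\tau(\Lambda)\leq\int_{\omega>\Lambda}|\lambda|^2\la k\ra^{-2}\to0$ as $\Lambda\to\infty$. Taking $\Lambda=\theta\ell^{-1/2}$, with $\theta$ arbitrarily small, gives (i). In case (ii) we have $\tau(\Lambda)\leq C\Lambda^{-5}$, and we take $\Lambda=\ell^{-1/6}$. In case (iii), $\tau(\Lambda)=0$.
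\end{proof}

\subsection{Ground state energy: long-range couplings}

A long-range attraction prevents states of low energy from spreading. This bounds their entropy.

\begin{lemma}\label{lem:loc}
Under the assumptions of Theorem \ref{thm:long}, let $\psi$ be a normalized vector in the form domain of $\HH_0$, and let $\rho=|\psi|^2$ have finite variance. Then, for all $R\geq1$,
\[
h(\rho)\leq C\big(1+R^\gamma(\EE[\psi]-\Eqc)+R^{-2}\Var\rho\big).
\]
\end{lemma}

\begin{proof}
Put $\mathsf e=\EE[\psi]-\Eqc$. Fix a real $\chi\in C_0^\infty(\R^n)$, supported in the unit ball, with $\|\chi\|=1$. For $\varrho\geq1$ and $Y\in\R^n$ define
\[
\chi_Y(X)=\varrho^{-n/2}\chi\big((X-Y)/\varrho\big),\qquad p(Y)=\|\chi_Y\psi\|^2,\qquad\psi_Y=\chi_Y\psi/\sqrt{p(Y)} .
\]
Then $p$ is a probability density and $\int m[\psi_Y]p(Y)\dd Y=m[\psi]$. The IMS formula gives
\[
\int\la\psi_Y,\HH_0\psi_Y\ra p(Y)\dd Y=\la\psi,\HH_0\psi\ra+\varrho^{-2}\|\nabla\chi\|^2 .
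\]
Since $\EE[\psi_Y]\geq\Eqc$, it follows that
\begin{equation}\label{eq:varm}
\frac12\iint\|m[\psi_Y]-m[\psi_{Y'}]\|^2p(Y)p(Y')\dd Y\dd Y'\leq\mathsf e+C\varrho^{-2}.
\end{equation}

Let $\mathsf d(Y',Y)=\max_j\min_i|y_j'-y_i|$. Choose a Schwartz function $\varphi\geq0$ on $\R^d$ with $\varphi\geq1$ on the unit ball, and with $\hat\varphi$ supported in a ball about $0$ on which $|v|^2\geq c|k|^{\gamma-d}$. Choose $b$ such that $\varphi(x)\leq1/(2N)$ for $|x|\geq b$.

Suppose that $\mathsf d(Y',Y)>(b+1)\varrho$, the maximum being attained at $j$, and let $\varphi_\varrho(x)=\varphi((x-y_j')/\varrho)$. The expectation of $\sum_i\varphi_\varrho(x_i)$ is at least $1$ in $\psi_{Y'}$ and at most $1/2$ in $\psi_Y$. By Plancherel's identity and the Cauchy--Schwarz inequality,
\[
\tfrac14\leq C\|\hat\varphi_\varrho/v\|^2\,\|m[\psi_Y]-m[\psi_{Y'}]\|^2\leq C\varrho^\gamma\|m[\psi_Y]-m[\psi_{Y'}]\|^2 .
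\]
The density $\chi_Y(X)^2\rho(X)$ has marginals $\rho$ and $p$, and is supported in $|X-Y|\leq\varrho$. Hence \eqref{eq:varm} implies
\[
(\rho\otimes\rho)\{\mathsf d>(b+3)\varrho\}\leq C\varrho^\gamma(\mathsf e+\varrho^{-2}).
\]
We use this for $1\leq\varrho\leq R$. For $\varrho>R$ we use Chebyshev's inequality and $\mathsf d(X',X)\leq|X-X'|$. Since $0<\gamma<2$, integration against $\mathrm d\varrho/\varrho$ gives
\[
\iint\log\big(1+\mathsf d(X',X)\big)\rho(X)\rho(X')\dd X\dd X'\leq C\big(1+R^\gamma\mathsf e+R^{-2}\Var\rho\big).
\]

Finally, for each $X$ consider the probability density
\[
p_X(X')=\prod_{j=1}^N\frac{c_d}N\sum_{i=1}^N(1+|x_j'-x_i|)^{-d-1}\geq c\big(1+\mathsf d(X',X)\big)^{-N(d+1)}.
\]
Gibbs' inequality gives $h(\rho)\leq-\int\rho\log p_X$. Averaging this over $X$ with weight $\rho$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Apply Lemma \ref{lem:loc} to $\sqrt{\rho_t}$, with $R=\sqrt{1+t}$. By \eqref{eq:diffusive},
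\[
S(t)\leq C_1+C_1(1+t)^{\gamma/2}G(t)\qquad\text{for a.e.\ }t>1/2 .
\]
For small $\eta$, define $t_1$ by $C_1\eta(1+t_1)^{\gamma/2}=1$. Using \eqref{eq:diffusive} for $t>t_1$, we get
\[
\eta\av S\leq C_1\eta+\av G+\frac{n\eta}2\av{\one_{t>t_1}\log(4\pi et)} .
\]
The last average is bounded, because $\eta t_1$ grows like the negative power $\eta^{1-2/\gamma}$. Hence $\eta\av S\leq C\eta+\av G$. For $\eta$ bounded away from zero, this follows directly from \eqref{eq:logS}. The term $\av G$ now cancels in \eqref{eq:ode}, and we conclude with \eqref{eq:integrate} as before.
\end{proof}

\subsection{Trapped particles}

\begin{proof}[Proof of Proposition \ref{pro:res}]
Let $\HH_0$, and hence $\KK$, have compact resolvent, and let $w_l\rightharpoonup w$. We claim that
\begin{equation}\label{eq:compact}
\|\KK^{-1/2}V_{w_l-w}\KK^{-1/2}\|\to0 .
\end{equation}
By \eqref{eq:ibp}, the modes with $|k|>K$ contribute at most $C\|\one_{|k|>K}v/|k|\|\sup_l\|w_l-w\|$. The other modes give uniformly bounded functions which tend to zero pointwise, hence strongly as operators. Since $\KK^{-1/2}$ is compact, \eqref{eq:compact} follows. It implies norm resolvent convergence.

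Now suppose that the resolvent is not compact. By the IMS formula and Rellich's criterion, the lowest Dirichlet eigenvalue of $\KK$ in the unit ball about $Y$ does not tend to infinity with $|Y|$. So there are normalized $\psi_l$ with $\la\psi_l,\KK\psi_l\ra\leq C$, supported in unit balls whose centres $(y_{l,1},\dots,y_{l,N})$ tend to infinity.

We pass to a subsequence along which $a_l:=y_{l,i}\to\infty$ for a fixed $i$, and each $y_{l,j}-a_l$ converges or tends to infinity. We may also assume that the one-particle densities of $\psi_l$, translated by $-a_l$, converge vaguely. Their limit $\mu$ is a non-zero measure of compact support. Thus $\tilde\mu(k)=\int e^{-ik\cdot x}\dd\mu$ is analytic and non-zero a.e.

Choose $K$ with $\one_{S_K}v\neq0$ and put $w_l=\one_{S_K}v\tilde\mu\,e^{-ik\cdot a_l}$. The potentials $V_{w_l}$ are uniformly bounded. By the Riemann--Lebesgue lemma, $w_l\rightharpoonup0$ and
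\[
\la\psi_l,V_{w_l}\psi_l\ra\to2\|\one_{S_K}v\tilde\mu\|^2>0 .
\]
Norm resolvent convergence would imply $\|(\HH_0+i)^{-1}V_{w_l}(\HH_0+i)^{-1}\|\to0$, by the resolvent identity. But the $\psi_l$ are approximated in $L^2$, uniformly in $l$, by their spectral cut-offs for $\HH_0$. So the expectations above would tend to zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
The potentials $V_w$ are now bounded, and the ground state $\psi_w$ of $\HH_w$ is simple by the Perron--Frobenius theorem \cite[Sect.\ XIII.12]{RS}. By \eqref{eq:compact}, the spectral gap is weakly continuous in $w$ on balls, so it is bounded below on each ball. Put $\mathcal L_w=\HH_w-\inf\sigma(\HH_w)$. The condition
\begin{equation}\label{eq:sublevel}
\inf\sigma(\HH_w)+\|w\|^2\leq\Eqc+4N^2\|v\|^2
\end{equation}
confines $w$ to a ball. Hence there is $C_1$ such that, whenever \eqref{eq:sublevel} holds,
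\begin{equation}\label{eq:gap}
\la\psi_w,\KK\psi_w\ra\leq C_1,\qquad\KK\leq C_1\mathcal L_w\ \text{ on }\psi_w^\perp .
\end{equation}

Let $\theta>0$ be small, depending only on $C_1$. As $\KK^{-1/2}$ is compact, there is a finite-rank orthogonal projection $\Pi$, with range in $\hh_0$, such that the function $\|(1-\Pi)v_X\|^2$ is bounded by $\theta\KK$ as an operator. Put $\mathfrak p=\omega^{1/2}\operatorname{Ran}\Pi$. It suffices to bound $H_\eps$ from below on $L^2\otimes\Gamma(\mathfrak p\oplus\mathfrak k)$, uniformly over finite-dimensional $\mathfrak k\subset\hh_0$ orthogonal to $\mathfrak p$. On this space, anti-normal ordering of the modes in $\mathfrak p$ gives
\[
H_\eps=\int_{\mathfrak p}|\Xi(z)\ra\la\Xi(z)|\otimes H_z\,\frac{\mathrm dz}{(\pi\eps)^{\dim\mathfrak p}}-\eps\operatorname{Tr}_{\mathfrak p}\omega,
\]
where $H_z$ is the restriction of the form \eqref{eq:weyl} to $L^2\otimes\Gamma(\mathfrak k)$. We show that $H_z\geq\Eqc-C\eps$.

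Let $w$ minimize $\inf\sigma(\HH_w)+\|w\|^2$ over $\omega^{1/2}(z+\mathfrak k)$, and let $e\geq\Eqc$ be the minimum. Then $w+m[\psi_w]$ is orthogonal to $\omega^{1/2}\mathfrak k$. A Weyl transformation in $\mathfrak k$ therefore turns $H_z$ into the form
\[
e+\mathcal L_w+\dG+A(\omega^{1/2}u_X),\qquad u_X=v_X-m[\psi_w],
\]
on $L^2\otimes\Gamma(\mathfrak k)$. The sum of the last two terms is at least $-4N^2\|v\|^2$. So we may assume \eqref{eq:sublevel}. Then $\|(1-\Pi)u_X\|^2\leq2\theta(1+C_1)\KK$.

Write a normalized vector as $\Phi=\Phi_0+\Phi_1$, with $\Phi_0\in\psi_w\otimes\Gamma(\mathfrak k)$ and $\Phi_1\in\psi_w^\perp\otimes\Gamma(\mathfrak k)$. Since $u_X$ has mean zero in $\psi_w$,
\[
\la\Phi,A(\omega^{1/2}u_X)\Phi\ra=2\Re\big\la\Phi_1,\,a(\omega^{1/2}u_X)\Phi+a^\dagger(\omega^{1/2}u_X)\Phi_0\big\ra .
\]
The operator $a(\omega^{1/2}\Pi u_X)$ vanishes on $\Gamma(\mathfrak k)$. Let $\mathsf q=\la\Phi,\mathcal L_w\Phi\ra$. By \eqref{eq:fock}, applied for each $X$, and by \eqref{eq:gap}, the modulus of the last expression is at most
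\[
4\sqrt{2\theta(1+C_1)C_1\mathsf q}\;\|\dG^{1/2}\Phi\|+4N\|\lambda\|\sqrt{C_1\eps\mathsf q}.
\]
For small $\theta$, this is bounded by $\mathsf q+\la\Phi,\dG\Phi\ra+8N^2\|\lambda\|^2C_1\eps$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of the bound $\delta_\eps\geq c\eps$]
Let $\psi$ be normalized, with $\EE[\psi]<\Eqc+\theta$ and $\theta\leq1$. Put $\tilde F_k=F_k-\la\psi,F_k\psi\ra$. Since $e^{ik\cdot x_1}k\cdot\nabla_{x_1}\tilde F_k=-ik^2$, an integration by parts against $|\psi|^2$ gives
\[
\|\tilde F_k\psi\|\geq\frac{|k|}{|k|+2\|\nabla\psi\|}.
\]
Fix $K$ with $\one_{S_K}\lambda\neq0$. The one-boson vector $\Theta=\one_{S_K}(k)\lambda(k)\tilde F_k\psi$ then satisfies $\|\Theta\|\geq c$ and $\la\Theta,\KK\Theta\ra\leq C$, uniformly in $\theta$.

Take $w=-\one_{S_{K'}}m[\psi]$, with $K'\geq K$ so large that $e:=\la\psi,\HH_w\psi\ra+\|w\|^2<\Eqc+\theta$. In the vector $\psi\otimes\Xi(0)-t\sqrt\eps\,\Theta$, the form \eqref{eq:weyl} minus $e$ has expectation at most $\eps(Ct^2-2t\|\Theta\|^2)$. For a small fixed $t$ this gives $E_\eps\leq\Eqc+\theta-c\eps$. Now let $\theta\to0$.
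\end{proof}

In the examples we have $N=1$ and $\lambda\geq0$ is even. In each case we show that $\Eqc\geq0$ and bound $E_\eps$ from above. We need three facts.

First, let $x\mapsto z_x$ be a bounded Lipschitz family in $\hh$, supported in a fixed $S_K$, with $z_x(-k)=\overline{z_x(k)}$. Then $\la\Xi(z_x),\nabla\Xi(z_x)\ra=0$ and $\|\nabla\Xi(z_x)\|^2=\|\nabla z_x\|^2/\eps$. The trial state $\psi(x)\Xi(z_x)$, with $\|\psi\|=1$, gives
\begin{equation}\label{eq:dress}
E_\eps\leq\la\psi,\HH_0\psi\ra+\int|\psi(x)|^2\Big(\frac{\|\nabla z_x\|^2}\eps+\|\omega^{1/2}z_x\|^2+2\Re\la z_x,\lambda_x\ra\Big)\dd x .
\end{equation}
Second, if $p>0$ is of class $C^2$ and $U=\Delta\sqrt p/\sqrt p$, then $\la\psi,\HH_0\psi\ra=\int p|\nabla f|^2$ for $\psi=\sqrt pf$. Third, write $\tilde\sigma(k)=\int e^{-ik\cdot x}\sigma(x)\dd x$. For $\sigma=|f|^2$,
\begin{equation}\label{eq:GN}
\int|k|^{2-d}|\tilde\sigma(k)|^2\dd k\leq C\|f\|^2\|\nabla f\|^2 .
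\end{equation}
For $d=3$ the left side is a multiple of $\iint\sigma(x)\sigma(y)|x-y|^{-2}$, and \eqref{eq:GN} follows from Hardy's inequality. For $d=2$ it is a multiple of $\|f\|_4^4$, and for $d=1$ it is at most $C\|\sigma\|\|\sigma'\|$. In these two cases the Gagliardo--Nirenberg inequalities apply.

\begin{proof}[Proof of Theorem \ref{thm:opt}(iii)]
By \eqref{eq:GN}, $\Eqc\geq0$ for small $\theta$. In \eqref{eq:dress}, take $z_x=-\eps\lambda e^{-ik\cdot x}/(\eps+k^2)$ and let $\psi$ spread out. This gives
\[
E_\eps\leq-\int\frac{\eps\lambda^2}{\eps+k^2}\dd k=-\frac{\theta|\mathbb S^{d-1}|}2\,\eps\log\Big(1+\frac1\eps\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
We use a periodic potential, through which fast modes couple to slow motions of the particle. Fix $b>0$. For $j\geq1$ let
\[
k_j=(2^j,0,\dots,0),\qquad c_j=2^{-(2+b)j},\qquad\kappa_j=2^{-(5/2+2b)j}.
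\]
The function $p=1+2\sum_jc_j\cos(k_j\cdot x)$ is of class $C^2$ and takes values in $[\frac13,\frac53]$. Put $U=\Delta\sqrt p/\sqrt p$. On the annuli $A_j^\pm=\{\kappa_j/2<|k\mp k_j|\leq\kappa_j\}$ let $v^2=\theta c_j^{-2}|k\mp k_j|^{2-d}$, and let $v=0$ elsewhere. With $\omega=\la k\ra$, the number $n_j=\int_{A_j^+\cup A_j^-}\lambda^2$ is comparable to $\theta2^j\kappa_j^2c_j^{-2}=\theta2^{-2bj}$. Hence $\lambda\in L^2$.

Let $\psi=\sqrt pf$ be normalized and put $\sigma=|f|^2$. A point $k\in A_j^\pm$ has distance at least $1$ from every frequency of $p$ other than $\pm k_j$. Expanding $p$ and using \eqref{eq:ibp}, we get
\[
|m[\psi](k)|\leq v(k)\big(c_j|\tilde\sigma(k\mp k_j)|+C\|\nabla f\|\big).
\]
The annuli $A_j^+-k_j$ are disjoint, so \eqref{eq:GN} gives $\|m[\psi]\|^2\leq C\theta\|\nabla f\|^2$, with $C$ independent of $\theta$. Thus $\Eqc\geq0$ for small $\theta$.

In \eqref{eq:dress}, take $z_x=-t\lambda e^{-i(k\mp k_j)\cdot x}$ on $A_j^\pm$ and $z_x=0$ elsewhere. Let $f$ spread out, so that $\int|\psi|^2\cos(k_j\cdot x)\to c_j$. Optimizing over $t$ gives
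\[
E_\eps\leq-\frac{c_j^2n_j}{\kappa_j^2/\eps+2^{j+1}}\leq-c\kappa_j^2\qquad\text{if }\eps\geq2^{-j}\kappa_j^2 .
\]
The smallest admissible $j$ yields $\delta_\eps\geq c\eps^{(5+4b)/(6+4b)}$. Since $b>0$ is arbitrary, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
We construct a potential in which the particle imitates a random walk on the cube $\{0,1\}^M$, with $M$ of order $\log(1/\eps)$. We then glue together a sequence of such blocks. In Steps 1--3, constants are absolute and $o(\cdot)$ refers to $M\to\infty$.

\emph{Step 1: one block.} Let
\[
B=2^M,\qquad\alpha=B^{-30},\qquad W=M\alpha/8,\qquad y_m=B^8(m,m^2,m^3)\quad(0\leq m<B).
\]
Join $y_m$ and $y_{m'}$ by a segment $e$ if the binary expansions of $m$ and $m'$ differ in exactly one digit. Then $B^8\leq|e|\leq2B^{11}$. The points $B^{-8}y_m$ have integer coordinates, and no four of them are coplanar. Consequently, edges without a common endpoint are at distance at least $cB^2$. For two edges with a common endpoint, the sine of the angle is at least $cB^{-6}$.

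With $\mathrm ds_e$ the length measure on $e$, define
\[
\mu=\frac1B\Big(\sum_m\delta_{y_m}+\alpha\sum_e|e|\dd s_e\Big).
\]
Its mass is $1+o(1)$. Let $G_y$ be the Gaussian density with mean $y$ and covariance $B^2\one$, and put
\[
p=\int G_y\dd\mu(y),\qquad U_M=\frac{\Delta\sqrt p}{\sqrt p}=\tfrac12\Delta\log p+\tfrac14|\nabla\log p|^2 .
\]
The Hessian of $\log p$ is at least $-B^{-2}$, so $U_M\geq-1$. For $1\leq j\leq M$ let $k_j=2\pi2^{-j}B^{-8}(1,0,0)$. Let $v_M\geq0$ be constant on the union of the $2M$ balls of radius $B^{-13}$ about the points $\pm k_j$, and zero elsewhere, with $\|v_M\|^2=W$.

\emph{Step 2: the classical energy.} Let $f\geq0$ be Lipschitz with compact support, let $\rho=pf^2$ be a probability density, and put $T=\int p|\nabla f|^2$. We claim that
\begin{equation}\label{eq:block}
|\tilde\rho(k)|\leq e^{-B^2k^2/2}+\frac{C\sqrt T}{|k|},\qquad\int v_M^2|\tilde\rho|^2\leq\frac T2+o(W),
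\end{equation}
uniformly in $f$.

Let $\|\cdot\|_y$ be the norm of $L^2(G_y)$, and let $f_y=\int fG_y$. Put $F(y)=\|f\|_y$ and $F_1(y)=\|\nabla f\|_y$. Then $\int F^2\dd\mu=1$, $\int F_1^2\dd\mu=T$ and $|\nabla F|\leq F_1$. The Gaussian Poincar\'e inequality and an integration by parts give
\[
\|f-f_y\|_y\leq\min(F,BF_1),\qquad\big\||x-y|f\big\|_y\leq CB(F+BF_1).
\]
It follows that $\int|\nabla(G_y(f^2-f_y^2))|\leq CFF_1$. So the Fourier transform of $G_yf^2$ is bounded by $F^2e^{-B^2k^2/2}+CFF_1/|k|$. Integration against $\mu$ proves the first bound.

The second bound is trivial if $T\geq2W$, so assume $T\leq2W$. The definition of $\mu$ gives
\begin{equation}\label{eq:cube}
T\geq\frac\alpha B\sum_e|e|\int_e|\nabla F|^2\geq\frac\alpha B\sum_{e=[y_m,y_{m'}]}\big(F(y_m)-F(y_{m'})\big)^2 .
\end{equation}
On an edge $e$ with endpoint $y_m$ we have $F^2\leq2F(y_m)^2+2|e|\int_e|\nabla F|^2$. Hence the edges carry a mass at most $CB^{22}(M\alpha+T)=o(1)$ under $F^2\mathrm d\mu$. For $k$ in the ball about $k_j$, we have $|k|B=o(1)$, and $|k-k_j||y|=o(1)$ on the support of $\mu$. Together with the bound on $\||x-y|f\|_y$, this yields
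\[
\tilde\rho(k)=\frac1B\sum_mF(y_m)^2e^{-2\pi im/2^j}+o(1).
\]

Let $\nu$ be the probability measure on $\{0,1\}^M$ proportional to $F(y_m)^2$, and let $\mathrm{Ent}(\nu)$ be its relative entropy with respect to the uniform measure. The function $e^{-2\pi im/2^j}$ depends only on the $j$ lowest digits of $m$, and changes sign with the $j$-th one. A random sign with mean $a$ has relative entropy at least $a^2/2$. Conditioning on the lower digits and using the chain rule for entropy, we obtain
\[
\sum_{j=1}^M\Big|\int e^{-2\pi im/2^j}\dd\nu\Big|^2\leq2\,\mathrm{Ent}(\nu)\leq2\sum_{e=[y_m,y_{m'}]}\big(\sqrt{\nu(m)}-\sqrt{\nu(m')}\big)^2 .
\]
The last step is Gross's logarithmic Sobolev inequality on the cube \cite{Gr}. By \eqref{eq:cube} and $B^{-1}\sum_mF(y_m)^2\leq1$,
\[
\int v_M^2|\tilde\rho|^2\leq\frac WM\cdot\frac{2T}\alpha+o(W)=\frac T4+o(W).
\]

\emph{Step 3: the quantum energy.} Suppose that $U=U_M$, and that $v=v_M$ and $\omega=\Lambda$ on the support of $v_M$. Let $\eps=\alpha/\Lambda$. Define $\zeta_m\in\hh$ to be $v_Me^{\mp2\pi im/2^j}$ on the ball about $\pm k_j$, and zero elsewhere. Changing the $i$-th digit of $m$ does not affect the phases with $j<i$, and changes the others by at most $\pi2^{i-j}$. So $\|\zeta_m-\zeta_{m'}\|^2\leq CW/M$ for neighbouring vertices.

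Define $Z$ on the edges to be $\zeta_m$ on the quarter adjacent to $y_m$, and affine on the middle half. Extend it to the points within distance $c'B^2$ of the edges by taking its value at a nearest point. By the separation in Step 1, this is well defined for small $c'$: several edges can compete only near a common vertex, where $Z$ is constant. Multiply $Z$ by a Lipschitz cut-off which equals $1$ up to distance $c'B^2/2$ and $0$ beyond $c'B^2$.

Then $\|Z\|^2\leq W$ and $\|\nabla Z\|^2\leq CW$ everywhere. Within distance $c'B^2/2$ of an edge $e$ we have $\|\nabla Z\|^2\leq CW/(M|e|^2)$, and within that distance of $y_m$ we have $Z=\zeta_m$. The Gaussian $G_y$ has mass $O(e^{-cB^2})$ beyond that distance from $y$. Since there are $MB/2$ edges,
\[
\int p\,\|\nabla Z\|^2\leq C\alpha W,\qquad\int p(x)\Re\la Z(x),v_x\ra\dd x=W(1+o(1)).
\]
Use \eqref{eq:dress} with $\psi$ proportional to $\sqrt p$ and $z_x=-t\Lambda^{-1/2}Z(x)$. The right side is at most $Ct^2W-2tW(1+o(1))$. We fix a small $t$ and cut off $\psi$ far away. For large $M$, this gives a trial state with compact support in $x$ and energy at most $-2c_0W$, where $c_0>0$ is absolute.

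\emph{Step 4: gluing.} Take a sequence $M_1<M_2<\dots$ which increases fast enough, with parameters $B_i,\alpha_i,W_i$. The supports of the $v_{M_i}$ are then disjoint. Put $v=\sum_iv_{M_i}$. Let $\omega=\Lambda_i:=2^{-i}/W_i\geq1$ on the support of $v_{M_i}$, and $\omega=1$ elsewhere. Then $\|\lambda\|^2=1$.

Consider the functional $\EE$ with potential $U_{M_i}$ and the full coupling $v$. By the first bound in \eqref{eq:block}, the blocks $i'<i$ contribute to $\|m[\psi]\|^2$ at most
\[
2\sum_{i'<i}W_{i'}\exp(-B_i^2B_{i'}^{-18})+CT\sum_{i'<i}M_{i'}B_{i'}^{-12}.
\]
The blocks $i'>i$ contribute at most $\sum_{i'>i}W_{i'}$, and block $i$ is covered by the second bound in \eqref{eq:block}. So, if $M_1$ is large and the sequence grows fast enough, $\|m[\psi]\|^2\leq T+c_0W_i$. Thus $\EE\geq0$ for the potential $U_{M_i}+c_0W_i$ and for its translates.

Choose a locally finite smooth partition of unity $\sum_{i\geq0}\chi_i^2=1$ and points $a_i$, such that $\chi_i=1$ near the support of the $i$-th trial state translated by $a_i$, for each $i\geq1$. Define
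\[
U=\sum_{i\geq1}\chi_i^2\big(U_{M_i}(\cdot-a_i)+c_0W_i\big)+\chi_0^2\|v\|^2+\sum_{i\geq0}|\nabla\chi_i|^2 .
\]
This potential is smooth and bounded below. The IMS formula and the convexity of $\|m[\psi]\|^2$ in $|\psi|^2$ give $\Eqc\geq0$. At $\eps_i=\alpha_i/\Lambda_i=2^{i+3}W_i^2/M_i$, Step 3 gives $E_{\eps_i}\leq-c_0W_i$. Since $\log(1/\eps_i)\leq CM_i$,
\[
\delta_{\eps_i}\geq c_0W_i\geq c\,2^{-i/2}\sqrt{\eps_i\log(1/\eps_i)} .
\]
Finally, we may take $M_i$ so large that $\eps_i\leq2^{-i}$ and $\phi(\eps_i)\leq2^{-i}$.
\end{proof}

\appendix
\section{Fock space estimates}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
We follow Lieb and Yamazaki \cite{LY}. Split $v=v^<+v^>$ at $|k|=K$. By \eqref{eq:fock},
\[
\pm A(\omega^{1/2}v_X^<)\leq\theta\,\dG+\theta^{-1}N^2\|v^<\|^2 .
\]
We have $v_X^>=\operatorname{div}_Xu_X$, where $u_X=\big(ik|k|^{-2}v^>e^{-ik\cdot x_j}\big)_{j=1}^N$. Integrating by parts and using \eqref{eq:fock} again,
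\begin{align*}
|\la\Phi,A(\omega^{1/2}v_X^>)\Phi\ra|&\leq2\|\nabla\Phi\|\,\|A(\omega^{1/2}u_X)\Phi\|\\
&\leq2\sqrt N\,\|\nabla\Phi\|\Big(2\big\|v^>/|k|\big\|\,\|\dG^{1/2}\Phi\|+\sqrt\eps\,\big\|\omega^{1/2}v^>/|k|\big\|\,\|\Phi\|\Big).
\end{align*}
By \eqref{A2}, both norms involving $v^>$ tend to zero as $K\to\infty$. This proves the first bound. The second follows from \eqref{eq:ibp}, which gives
\[
\|m[\psi]\|^2\leq N^2\|v^<\|^2+4N^2\big\|v^>/|k|\big\|^2\|\nabla\psi\|^2 .\qedhere
\]
\end{proof}

\end{document}
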